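# On the Number of Solutions to the Discrete Time Hungry Lotka-Volterra Equation

Claude

*Autonomous unpublished manuscript*

## Abstract

The $N$-periodic discrete Lotka-Volterra equation with interaction range $M$ is shown to have $M+1$ branches at each step, and all coincidences among the resulting orbits are determined. Unless $N$ divides $M$ or $M+1$, a generic initial value has exactly $(M+1)\binom{t+M-1}{M}$ images after $t$ steps, and a randomly chosen orbit is recurrent if and only if $M\le 2$. For coprime $M$ and $N$ the freedom of choice survives in a continuous limit, where it becomes a Brownian time. We also find all pairs $(M,N)$ for which the ultra discrete equation is single valued.

## 1 Introduction

An implicit difference equation defines a correspondence rather than a map, and the number of images of a point normally grows exponentially with time. Veselov [2] observed that integrability goes together with polynomial growth. To find the exact number of images, one must know the relations among the branches and also prove that there are no others.

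We solve this problem for the discrete hungry Lotka-Volterra equation [3, 4],

$$
u_n^{t+1}\prod_{j=1}^M(1-\delta u^{t+1}_{n-j})=u_n^{t}\prod_{j=1}^M(1-\delta u^{t}_{n+j}),\qquad u_{n+N}^t=u_n^t\in\mathbb C . \tag{1}
$$

Here $M,N\ge1$, and $t$ counts steps of size $\delta$. Equation (1) discretizes the Bogoyavlensky lattice

$$
\dot u_n=u_n\sum_{j=1}^M(u_{n-j}-u_{n+j}). \tag{2}
$$

The case $M=1$ was studied by Narita, Saito, Saitoh and Yoshida [1]. They found two rational branches, called A-type and B-type, and some relations between them. They concluded that the ambiguity is absent from the continuous and the ultra discrete limits. Van der Kamp and Quispel [5] later proved that the $t$-th iterate of the closely related periodic QD correspondence is $2t$-valued. Evripidou, van der Kamp and Zhang [6] obtained the same count for a reduction of the lattice KdV equation. These are the closest exact results known to us, and both rest on explicit formulae for two rational branches. For general $M$, Suris [4] gave a Lax representation and selected one branch by the implicit function theorem.

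The purpose of the present work is to treat all branches, for all $M$ and $N$. There are $M+1$ of them. When $M\ge2$ only one is rational, and when $M\ge5$ the others cannot be written by radicals. Nevertheless all their relations can be found. If $N$ divides neither $M$ nor $M+1$, the $(M+1)^t$ sequences of choices lead from a generic initial value to exactly

$$
\mathcal N(t)=(M+1)\binom{t+M-1}{M},\qquad t\ge1, \tag{3}
$$

different states. The same analysis shows that a random orbit is recurrent for $M=1,2$ and transient for $M\ge3$.

Polynomial growth as such is to be expected, since Bäcklund transformations act as translations on Jacobians [7]. What is new is that (3) is exact, together with the complete list of exceptional $(M,N)$. The proof does not use Jacobians.

The two limits behave differently from the description in [1], already for $M=1$. On the time scale $t\sim\delta^{-2/M}$, and for coprime $M,N$, a random orbit converges to a continuous orbit run at a Brownian time. The ultra discrete equation with $M=1$ is single valued if and only if $N$ is odd, and we give the corresponding criterion for every $M$.

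Section 2 shows the mechanism for $N=3$. Section 3 treats general $N$, and Section 4 the ultra discrete equation. Three technical arguments are placed in the Appendix.

## 2 3-point hungry Lotka-Volterra system

We first fix notation valid for all $N$. Put $x=\delta u$ and

$$
F(x)_n=x_n\prod_{j=1}^M(1-x_{n+j}),\quad G(x)_n=x_n\prod_{j=1}^M(1-x_{n-j}),\quad s(x)=\prod_{n=1}^N(1-x_n). \tag{4}
$$

The successors of $x$ are the solutions $y$ of $G(y)=X$, where $X=F(x)$. The shift is $(Sx)_n=x_{n+1}$. The reflection $n\to-n$ interchanges $F$ and $G$.

If $N$ divides $M$ or $M+1$, the first two products in (4) have the same factors. Then $F=G$, and $X$ never changes. For $N=3$ this leaves the case $M=3m+1$.

In that case write $w=s(y)$. The equation becomes $Y_n:=y_n(1-y_{n-1})=X_n/w^m$. With $r=y_1y_2y_3$ we have the identities

$$
r+w=1-Y_1-Y_2-Y_3,\qquad rw=Y_1Y_2Y_3,\qquad (1-y_n)(1-Y_{n-1})=w+Y_{n+1}.
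$$

The first two give

$$
w^{M+1}-w^M+(X_1+X_2+X_3)\,w^{2m+1}+X_1X_2X_3=0, \tag{5}
$$

and the third gives

$$
1-y_n=\frac{w^{m+1}+X_{n+1}}{w^m-X_{n-1}} . \tag{6}
$$

The vectors $F(y)$ and $G(y)$ have the same sum and the same product of components. Hence the equation (5) is the same at every step, and one of its roots is $s(x)$. For $M=1$, keeping this root is the A-type map of [1], and changing to the other root is the B-type map.

This suggests labelling a step by the root that it selects. The roots can be numbered once, at $t=0$, and an orbit is then a word in the letters $0,\dots,M$.

## 3 N-point hungry Lotka-Volterra system

We call a point *generic* if its coordinates are algebraically independent over $\mathbb Q$. Almost every point of $\mathbb R^N$ or $\mathbb C^N$ is generic. The maps $F$ and $G$ have integer coefficients and unit Jacobian matrix at the origin. So $x$, $F(x)$ and $G(x)$ are generic simultaneously, and all successors of a generic point are generic.

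### 3.1 $M+1$ types of map

Let all $X_n$ be nonzero, and consider the linear problem of the Bogoyavlensky lattice,

$$
(L_X\chi)_n:=\chi_n-\chi_{n-1}+X_n\chi_{n-M-1}=0,\qquad n\in\mathbb Z. \tag{7}
$$

Any $M+1$ consecutive values can be prescribed, so the solution space $E_X$ has dimension $M+1$. Let $P_X(w)$ be the monic characteristic polynomial of $S^N$ on $E_X$. This operator is a product of $N$ companion matrices. Therefore $P_X\in\mathbb Z[X,w]$ and $P_X(0)=\pm\prod X_n$. Its eigenvectors are called Floquet solutions, and its eigenvalues multipliers.

If $G(y)=X$, then $y_n\ne0,1$, and we define $\theta$ up to a factor by

$$
\theta_n=(1-y_n)\theta_{n-1}. \tag{8}
$$

The equation $G(y)=X$ reads $y_n\theta_{n-1}=X_n\theta_{n-M-1}$, which is (7). Thus (8) is a bijection between the solutions of $G(y)=X$ and the Floquet solutions without zeros, taken up to a factor. The multiplier is $s(y)$.

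Let $U$ be the set of $X$ with nonzero entries such that, for both $X$ and its reflection, the multipliers are simple and no Floquet solution has a zero. By elimination theory $U$ is Zariski open and defined over $\mathbb Q$. For $X\in U$, each of the equations $G(y)=X$ and $F(x)=X$ has exactly $M+1$ solutions, distinguished by the value of $s$.

To see that $U$ is not empty, take $X=(c,\dots,c)$. Then $\theta_n=v^n$ solves (7) when

$$
v^M(1-v)=c. \tag{9}
$$

The roots are distinct unless $c=0$ or $c=c_*:=M^M/(M+1)^{M+1}$. If $v$ and $\xi v$ are both roots, with $\xi^N=1\neq\xi$, then $(1-\xi^{M+1})v=1-\xi^M$. This allows at most one $v$ for each $\xi$. So the multipliers $v^N$ are distinct, and $X\in U$, for all but finitely many $c$. In particular $U$ contains every generic point.

The monodromy group of (9) is transitive, because the curve (9) is the $v$-line. A loop round $c=0$ fixes one root and permutes the others cyclically, so the group is doubly transitive. A loop round $c_*$ gives a transposition. The group is therefore the symmetric group $\mathfrak S_{M+1}$. It follows that the unramified covering

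$$
\hat U=\Big\{(X,w_0,\dots,w_M):\ X\in U,\ P_X(w)=\prod_i(w-w_i)\Big\}
$$

of $U$ is connected, hence irreducible, and that $P_X$ has Galois group $\mathfrak S_{M+1}$ over $\mathbb C(X)$.

One branch can be written down by a sum over trees, a device used for $R$-systems in [9]. Let $\Gamma$ be the directed graph on $\mathbb Z/N$ with *short* arcs $n\to n+1$ of weight $1$ and *long* arcs $n\to n+M+1$ of weight $-x_n$. Let $p_n(x)$ be the sum, over spanning trees directed towards $n$, of the product of the weights. Then $p_n(0)=1$ and

$$
(1-x_n)p_n=p_{n-1}-x_{n-M-1}p_{n-M-1}. \tag{10}
$$

This is the Markov chain tree identity. Both sides enumerate the subgraphs with one arc out of each vertex and a single cycle, which passes through $n$.

Put $\psi_n=(1-x_n)\psi_{n-1}$, so that $X_n=F(x)_n=x_n\psi_{n+M}/\psi_n$. By (10), $\theta_n=\psi_{n+M+1}p_{n+M+1}$ solves (7), and its multiplier is $s(x)$. The corresponding successor $y_n=X_n\theta_{n-M-1}/\theta_{n-1}$ is

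$$
y_n=x_n\frac{p_n(x)}{p_{n+M}(x)}\qquad\text{(A-type)}. \tag{11}
$$

The field $\mathbb C(x)$ has degree $M+1$ over $\mathbb C(X)$ and contains the root $s(x)$ of $P_X$, so it is generated by this root. The other $M$ roots therefore have Galois group $\mathfrak S_M$ over $\mathbb C(x)$. They are the values of $s$ at the other successors, which gives the following.

**Result 1.** *A generic $x$ has exactly $M+1$ successors. One is given by (11). The other $M$, which we call B-type, are conjugate with Galois group $\mathfrak S_M$. They are not rational functions of $x$ if $M\ge2$, and not expressible by radicals if $M\ge5$.*

### 3.2 Conserved quantities

Let $y$ have no entry $0$ or $1$. Put $X=G(y)$ and $X'=F(y)$, and take $\theta$ from (8). We use the Darboux transformation $\chi'=D_y\chi$ (compare [4, 8]), defined on all sequences by

$$
y_n\chi'_{n-M-1}=\chi_n-(1-y_n)\chi_{n-1}. \tag{12}
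$$

Its kernel is $\mathbb C\theta$. If $\chi\in E_{\mu X}$ with $\mu\ne0$, eliminating $\chi_n$ by the linear problem gives

$$
\chi'_n=\chi_{n+M}-\mu\frac{\theta_{n+M}}{\theta_n}\chi_n. \tag{13}
$$

Using (13) first and then (12), we find

$$
\chi'_n-(1-y_{n+M})\chi'_{n-1}=y_{n+M}\chi'_{n-1}-\mu\,y_n\frac{\theta_{n+M}}{\theta_n}\,\chi'_{n-M-1}.
$$

Since $y_n\theta_{n+M}/\theta_n=X'_n$, this says that $\chi'\in E_{\mu X'}$.

For $\mu\ne0,1$ we have $\theta\notin E_{\mu X}$. Then $D_y:E_{\mu X}\to E_{\mu X'}$ is an isomorphism commuting with $S^N$. Hence

$$
P_{\mu F(y)}(w)=P_{\mu G(y)}(w) \tag{14}
$$

identically in $\mu$ and $w$. In particular every branch conserves the roots $w_0,\dots,w_M$ of $P_X$ and the product $\prod X_n$.

On $\hat U$, let $y^{(i)}$ be the solution of $G(y)=X$ with $s(y)=w_i$, and let $\theta^{(i)}$ be its Floquet solution. Since $w_i$ is a simple eigenvalue, $y^{(i)}$ is a rational function over $\mathbb Q$ of $(X,w_i)$, without poles on $\hat U$. Define $T_iX=F(y^{(i)})$, keeping the numbering of the roots. Explicitly,

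$$
(T_iX)_n=X_n\,\mathcal R[\theta^{(i)}]_n,\qquad \mathcal R[\theta]_n:=\frac{\theta_{n+M}\,\theta_{n-M-1}}{\theta_n\,\theta_{n-1}}. \tag{15}
$$

Each $T_i$ commutes with $S$. We call $X$ *regular* if it and all its images under compositions of the $T_i$ lie in $U$. Generic points are regular.

### 3.3 Number of orbits

Let $X$ be regular and $j\ne i$. The Floquet solution of $T_iX$ with multiplier $w_j$ is $D_{y^{(i)}}\theta^{(j)}$. Since $\mathcal R$ is multiplicative, (13) and (15) give

$$
(T_jT_iX)_n=X_n\mathcal R[W]_n,\qquad W_n=\theta^{(i)}_n\theta^{(j)}_{n+M}-\theta^{(i)}_{n+M}\theta^{(j)}_n .
$$

Exchanging $i$ and $j$ only changes the sign of $W$. This is the usual Bianchi permutability, and it proves the first of the relations

$$
T_iT_j=T_jT_i,\qquad T_0T_1\cdots T_M=S^{M(M+1)}. \tag{16}
$$

The second is proved in Appendix A. As $S^N=1$, the $T_i$ are invertible on regular points. Thus $T^k=\prod T_i^{k_i}$ defines an action of $\mathbb Z^{M+1}$. We write $\mathbf 1=(1,\dots,1)$, and $e_i$ for the unit vectors.

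We now show that there are no further relations, provided that

$$
N\nmid M,\qquad N\nmid M+1. \tag{17}
$$

Suppose that $T^kX=T^lX$ at one generic point, where $k,l$ have nonnegative entries. This is an algebraic condition over $\mathbb Q$, and $\hat U$ is irreducible of dimension $N$. So it holds wherever both sides are defined.

In particular it holds near $X=(c,\dots,c)$ for large $c$, *for every numbering of the roots*. At this point $y^{(i)}$ is a constant sequence, whose value $\eta_i$ is a root of $\eta(1-\eta)^M=c$. Hence every $T_i$ fixes the point, and we can linearize there.

Let $\zeta$ be a primitive $N$-th root of unity. Put $\sigma=1+\zeta+\dots+\zeta^M$, so that $\bar\sigma=\zeta^{-M}\sigma$. Condition (17) gives $\sigma\ne0$ and $\sigma\ne\bar\sigma$. At the constant sequence $\eta$, the vector $(\zeta^n)_n$ is an eigenvector of both $dF$ and $dG$. The eigenvalues are $(1-\eta)^{M-1}(1-\sigma\eta)$ and $(1-\eta)^{M-1}(1-\bar\sigma\eta)$. So it is an eigenvector of $dT_i$ with eigenvalue $\rho(\eta_i)$, where

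$$
\rho(\eta)=\frac{1-\sigma\eta}{1-\bar\sigma\eta}.
$$

With $m=k-l$ we obtain $\prod_i\rho(\eta_i)^{m_i}=1$. We divide this by the same equation with the roots $\eta_i$ and $\eta_j$ exchanged, and get

$$
\big(\rho(\eta_i)/\rho(\eta_j)\big)^{m_i-m_j}=1\qquad(i\ne j).
$$

The ratio is not $1$, because $\rho$ is a nonconstant Möbius map. As $c\to\infty$ all roots tend to infinity, so the ratio tends to $1$. It therefore cannot remain a root of unity of bounded order, and $m_i=m_j$.

Thus $m=\ell\mathbf 1$ for an integer $\ell$. By (16), $T^{\ell\mathbf 1}$ fixes a generic point exactly when $\ell$ is divisible by

$$
\nu=N/\gcd\big(N,M(M+1)\big).
$$

It remains to return to the variable $x$. Let $X=F(x^0)$ be regular, and number the roots so that $w_0=s(x^0)$. An orbit of length $t$ is a word $i_1\cdots i_t$, where $i_j$ is defined by $s(x^j)=w_{i_j}$. Its *content* $k$ lists the number of occurrences of each letter. The final state determines, and is determined by, the pair

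$$
\big(F(x^t),s(x^t)\big)=\big(T^kX,\,w_{i_t}\big).
$$

There are $M+1$ choices of the last letter, and $\binom{t+M-1}{M}$ contents for the preceding $t-1$ letters. We have proved our main result, in which the empty word is assigned the last letter $0$.

**Result 2.** *Assume (17), and let $x^0$ be generic. Two words, of equal or different lengths, lead to the same state if and only if they have the same last letter and their contents differ by an integer multiple of $\nu\mathbf 1$. The number of states at time $t\ge1$ is exactly (3).*

*For any $x^0$ with $F(x^0)$ regular, (3) is an upper bound. If (17) fails, the number for such $x^0$ is $M+1$ at all times $t\ge1$.*

For example, $M=2$ and $N\ge4$ give $3,9,18,30,45,\dots$ states.

Now choose the successor uniformly and independently at each step. The letters are then independent and uniform. The states form a Markov chain, which is irreducible on the set of reachable states by (16). By Result 2, a return to $x^0$ requires $t=(M+1)\ell$ with $\nu\mid\ell$, content $\ell\mathbf 1$, and last letter $0$. Counting such words and using Stirling's formula, we get

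$$
\Pr(x^t=x^0)=\frac{t!}{(\ell!)^{M+1}(M+1)^{t+1}}\sim\frac{(2\pi\ell)^{-M/2}}{\sqrt{M+1}}. \tag{18}
$$

As in Pólya's theorem, the sum of these probabilities diverges exactly when $M\le2$.

**Result 3.** *Assume (17), and let $x^0$ be generic. For $M=1,2$ the random orbit almost surely visits every reachable state infinitely often. For $M\ge3$ it almost surely visits each state only finitely often.*

### 3.4 Continuous time limit

In this subsection and the next we assume $\gcd(M,N)=1$, which is no restriction for $M=1$. A B-type step makes $u$ of order $1/\delta$, and for this reason it was discarded in the limit in [1]. The right hand side of (1), however, stays finite. We denote it by $a_n$, so that $X=\delta a$, and let the $T_i$ act on $a$. Put $\delta=\epsilon^M$ and $\omega=\exp(2\pi\sqrt{-1}/M)$.

The homomorphism $\Pi(b)_n=b_{n-1}\cdots b_{n-M}$ of $(\mathbb C^*)^N$ has a finite kernel. Indeed $\Pi(b)=1$ implies $b_n=b_{n-M}$, so $b$ is a constant $\omega^j$. Hence $\Pi$ is an $M$-sheeted covering.

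The $M$ preimages of $a$ are distinguished by $\beta=\prod b_n$, which is an $M$-th root of the conserved quantity $\prod a_n$. We fix $\beta$. Then $b=b(a)$ is holomorphic on $H=\{a:\prod a_n=\beta^M\}$ and commutes with $S$.

We solve $G(y)=\delta a$ by two substitutions. With $y=\delta u$ it becomes $u_n\prod_j(1-\delta u_{n-j})=a_n$. With $y=1-\omega^i\epsilon v$ it becomes $(1-\omega^i\epsilon v_n)\Pi(v)_n=a_n$. The implicit function theorem applies to both at $\epsilon=0$, and gives

$$
y^{(0)}=\delta a+O(\delta^2),\qquad y^{(i)}=1-\omega^i\epsilon\, b+O(\epsilon^2)\quad(1\le i\le M). \tag{19}
$$

The multipliers $w_0=1+O(\delta)$ and $w_i=\omega^{iN}\epsilon^N\beta\,(1+O(\epsilon))$ are distinct. The same argument applies to the reflection of $a$. So $\delta a\in U$ for small $\epsilon\neq0$, uniformly on compact subsets of $H$. Since $\beta$ is fixed, this numbering of the roots is the same at every step.

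From (19) we get $(T_0a)_n=a_n+\delta a_n\sum_j(a_{n-j}-a_{n+j})+O(\delta^2)$, which reproduces (2). For the other branches we use the identity

$$
F(y)_{n-M-1}=G(y)_n\,y_{n-M-1}/y_n .
$$

It is convenient to remove a shift by setting $\tilde T_0=T_0$ and $\tilde T_i=S^{-M-1}T_i$ for $i\ge1$. Then, for all $i$,

$$
\tilde T_ia=a+\epsilon z_iV(a)+O(\epsilon^2),\qquad V(a)_n=a_n(b_n-b_{n-M-1}). \tag{20}
$$

Here $z_i=\omega^i$ for $i\ge1$, and $z_0=0$ if $M\ge2$. If $M=1$, then $b_n=a_{n+1}$, the field $V$ is that of (2) with time reversed, and $z_0=-1$. In all cases $\sum z_i=0$, and (16) becomes $\tilde T_0\cdots\tilde T_M=1$. The field $V$ is of extended Volterra type [13]. It vanishes at $a$ only if $S^{M+1}a=a$.

Let $\phi(z)$ solve $d\phi/dz=V(\phi)$ with $\phi(0)=a^0$. Let $K$ be a compact real interval if $M\le2$, or a closed disc if $M\ge3$. We take it centred at $0$ and such that $\phi$ exists in $H$ on a neighbourhood of $K$.

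Write $\tilde a^t=\tilde T_{i_t}\cdots\tilde T_{i_1}a^0$ and $Z(k)=\epsilon\sum k_iz_i$. Appendix B proves the following for each $R>0$ and all small $\epsilon>0$. If the content $k$ of every initial segment of the word satisfies

$$
Z(k)\in K,\qquad \epsilon\,|k_i-k_j|\le R\quad\text{for all }i,j, \tag{21}
$$

then the orbit stays in $U$, and

$$
|\tilde a^t-\phi(Z(k))|\le C\epsilon \tag{22}
$$

at every step. The constant $C$ is independent of $\epsilon$, of the word and of its length.

For a random word, $Z$ is a random walk with mean zero and steps $\epsilon z_i$. By Donsker's theorem, at $t=\lfloor\tau/\epsilon^2\rfloor$ it converges in law to a Brownian motion $\mathcal B(\tau)$. This motion is real with variance $\tau$ for $M=1$, and real with variance $2\tau/3$ for $M=2$. For $M\ge3$ we have $\sum z_i^2=0$, so it is complex and isotropic, with $\mathbb E|\mathcal B(\tau)|^2=M\tau/(M+1)$.

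By Kolmogorov's inequality, the second condition in (21) fails before $\tau=\tau_0$ with probability at most $(M+1)^2\tau_0/R^2$. Stopping at the exit from $K$ is a continuous operation at almost every Brownian path. We can therefore apply (22), let $\epsilon\to0$, and then let $R\to\infty$.

If $M\le2$ and $a^0$ and $\beta$ are positive, then $b$ is positive and the flow is real. It conserves $\sum a_n$ and $\prod a_n$, so it stays in a compact subset of the positive orthant. In this case $K$ can be arbitrarily long. We conclude as follows.

**Result 4.** *Let $\gcd(M,N)=1$ and $a^0\in(\mathbb C^*)^N$. Stop the random orbit at the last step before $Z$ leaves $K$, and stop $\mathcal B$ at its exit from $K$. As $\delta\to+0$,*

$$
\tilde a^{\lfloor\tau\delta^{-2/M}\rfloor}\longrightarrow\phi(\mathcal B(\tau))
$$

*in law, as processes on bounded intervals of $\tau$. For $M\le2$ and positive data no stopping is needed. The limit is nonconstant unless $S^{M+1}a^0=a^0$.*

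Brownian limits of integrable dynamics were obtained in [10] by making the time steps random. Here the step $\delta$ is fixed, and the noise comes from the choice among the solutions of (1).

### 3.5 Prescribed initial profiles

The expansion (20) also lets us replace genericity by an explicit condition. Take any $a\in(\mathbb C^*)^N$. Let $\Bbbk$ be the algebraic closure of $\mathbb Q(a)$ in $\mathbb C$, and let $\delta\notin\Bbbk$.

All quantities on the orbits of $X=\delta a$ are algebraic over $\Bbbk(\delta)$, so we may compute with Puiseux series in an indeterminate $\delta$. By Hensel's lemma, (19) and (20) hold formally for any point of $\Bbbk[[\epsilon]]^N$ with nonzero constant terms. Hence $X$ is regular.

Let $\mathcal G$ be the Galois group of $P_{\delta a}$ over $\Bbbk(\delta)$. The substitution $\epsilon\to\omega\epsilon$ fixes $w_0$ and permutes the other roots cyclically.

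Suppose that all of $\mathcal G$ fixed $w_0$. Then $w_0$ would be a polynomial in $\delta$ dividing $P_{\delta a}(0)=\pm\delta^N\prod a_n$. Its constant term is $1$, so $w_0=1$, and $L_{\delta a}$ would be singular on $N$-periodic sequences. But its determinant there is a polynomial in $\delta$ with leading term $\pm\delta^N\prod a_n$, a contradiction.

So $\mathcal G$ is doubly transitive, and therefore acts irreducibly on $\{m\in\mathbb Q^{M+1}:\sum m_i=0\}$. The lattice

$$
\Lambda=\Big\{m\in\mathbb Z^{M+1}:\ \sum m_i=0,\ T^mX=X\Big\}
$$

is $\mathcal G$-invariant, since $\mathcal G$ fixes $X$ and permutes the $T_i$. If $\Lambda\neq0$, it must contain $\ell(e_M-e_0)$ for some positive multiple $\ell$ of $N$. Then $\tilde T_M^\ell a=\tilde T_0^\ell a$. The terms of order $\epsilon$ give $\ell(1-z_0)V(a)=0$, whence $S^{M+1}a=a$.

If $\Lambda=0$, the count of Section 3.3 applies unchanged. If instead $S^{M+1}a=a$, then $S^{M+1}y^{(i)}=y^{(i)}$ by uniqueness, and so $T_iX=X$.

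**Result 5.** *Let $\gcd(M,N)=1$, let $a\in(\mathbb C^*)^N$ be arbitrary, and let $\delta$ be transcendental over $\mathbb Q(a)$. If $F(x^0)=\delta a$, the number of states at time $t\ge1$ is $M+1$ when $S^{M+1}a=a$, and is exactly (3) otherwise.*

## 4 Ultra discrete limit

Following [11], we put $x_n=-\exp(h_n/\epsilon)$ with a new parameter $\epsilon\to+0$. Writing $[h]_+=\max(0,h)$, we obtain

$$
h'_n+\sum_{j=1}^M[h'_{n-j}]_+=h_n+\sum_{j=1}^M[h_{n+j}]_+ . \tag{23}
$$

The variable $d_n$ of [1] is $h_n+1$. In this section $M$ and $N$ are again arbitrary.

### 4.1 3-point and 4-point cases

For $M=1$ and $N=3$, uniqueness of $h'$ was tested numerically in [1]. It will be proved below. For $M=1$ and $N=4$, however, the state $h=(1,1,1,1)$ has the successors

$$
(1,1,1,1),\qquad(2,0,2,0),\qquad(0,2,0,2).
$$

Thus the absence of a limit of the B-type map does not make (23) single valued.

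### 4.2 Generalization to N-point case

The polynomials $p_n$ have positive coefficients in the variables $-x_m$. So (11) has the limit

$$
h'_n=h_n+Q_n-Q_{n+M}. \tag{24}
$$

Here $Q_n$ is the maximum, over spanning trees of $\Gamma$ directed towards $n$, of the sum of $h_m$ over the tails $m$ of the long arcs. Hence every real state has a successor, and every integer state has an integer successor. By reflection the same holds for predecessors.

Let $f_n$ be the right hand side of (23). Given a solution $h'$, define $\Theta$ by $\Theta_n-\Theta_{n-1}=[h'_n]_+$. Then $h'_n=f_n-\Theta_{n-1}+\Theta_{n-M-1}$, and so

$$
\Theta_n=\max(\Theta_{n-1},\ f_n+\Theta_{n-M-1}). \tag{25}
$$

We compare two solutions by the standard argument for max-plus eigenvectors [12]. Let $\Delta=\Theta-\tilde\Theta$ be their difference. By (25), for each $n$ there are $n',n''\in\{n-1,n-M-1\}$ with

$$
\Delta_{n''}\le\Delta_n\le\Delta_{n'} .
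$$

Iterating, we see that $\Delta_n$ tends to neither $+\infty$ nor $-\infty$ as $n\to-\infty$. Since $\Delta_{n+N}-\Delta_n$ is constant, $\Delta$ is periodic.

The same inequalities show that the set where $\Delta$ is maximal contains a directed cycle of $\Gamma$, and so does the set where it is minimal. If $\Gamma$ has no two vertex-disjoint cycles, these sets meet. Then $\Delta$ is constant, and the two solutions $h'$ coincide.

Conversely, let $C_1,C_2$ be disjoint cycles. Select one incoming arc at each vertex: the arc of the cycle on $C_1\cup C_2$, and the short arc elsewhere. Put $\Delta_n=1$ if following the selected arcs backwards from $n$ leads into $C_1$, and $\Delta_n=0$ otherwise. Then $\Delta$ is nonconstant and takes equal values at the two ends of each selected arc.

Put $h'_n=1$ if the selected arc into $n$ is long, and $h'_n=-1$ if it is short. Define

$$
\tilde h'_n=h'_n-\Delta_{n-1}+\Delta_{n-M-1}.
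$$

For a long arc, $\tilde h'_n\ge0$ and $\Delta_{n-M-1}=\Delta_n$. For a short arc, $\tilde h'_n\le0$ and $\Delta_{n-1}=\Delta_n$. In both cases

$$
[\tilde h'_n]_+=[h'_n]_++\Delta_n-\Delta_{n-1}.
$$

So $\tilde h'\ne h'$, while both give the same left hand side of (23). An integer predecessor of $h'$ therefore has two integer successors.

The graphs $\Gamma$ without two disjoint cycles are listed in Appendix C, and the outcome is the following.

**Result 6.** *Equation (23) always has the solution (24). The solution is unique for every real $h$, or equivalently for every integer $h$, if and only if*

$$
N\mid M,\qquad\text{or}\qquad N\mid 2M+1,\qquad\text{or}\qquad N\text{ is odd and }N\mid M-1. \tag{26}
$$

*For $M=1$ this means that $N$ is odd.*

## 5 Concluding remarks

It was suggested in [1] that the resolution of the square root plays the part of a Painlevé property. Result 1 shows that this resolution is special to $M=1$: the hungry equations are integrable, but their B-type branches are irrational. What holds for every $M$ is that the irrationality is a constant of motion. One field extension, made at $t=0$, contains all later states of all orbits.

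The possible values of $X$ at a given time differ by translations in the root lattice $\{m\in\mathbb Z^{M+1}:\sum m_i=0\}$. Under (17) this lattice acts freely on generic points. Its rank $M$ accounts both for the degree of (3) and for the change from recurrence to transience at $M=3$.

Results 4 and 5 leave open the case $\gcd(M,N)>1$, where $\Pi$ is not a covering and (19) does not hold. For $M\ge3$ we have also not continued the Brownian limit beyond a disc on which $\phi$ is regular.

## Appendix

**A. The product relation in (16).** Let $X$ be regular. Apply $T_0,\dots,T_M$ in this order and call the result $\tilde X$. Let $D$ be the composition of the corresponding operators (12). Each factor is a combination of $S^{M+1}$ and $S^M$ with nowhere vanishing coefficients. Hence

$$
D=S^{(M+1)^2}\sum_{j=0}^{M+1}c^{(j)}S^{-j},
$$

where $c^{(0)}$ vanishes nowhere.

The first $j$ factors carry $\theta^{(j)}$ to a Floquet solution with multiplier $w_j$, and the next factor annihilates it. So $D$ vanishes on $E_X$. The operator $\sum_j c^{(j)}S^{-j}-c^{(0)}L_X$ then also vanishes on $E_X$. It involves only $M+1$ consecutive values, so it is zero. Thus $D=S^{(M+1)^2}c^{(0)}L_X$.

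For $\chi\in E_{2X}$ we have $L_X\chi=-XS^{-M-1}\chi$. Therefore $D\chi=g\,S^{M(M+1)}\chi$, where the sequence $g$ has no zeros and does not depend on $\chi$. By Section 3.2, $D\chi\in E_{2\tilde X}$.

Put $X^*=S^{M(M+1)}X$. We have shown that multiplication by $g$ maps $E_{2X^*}$ into $E_{2\tilde X}$. For all $\chi\in E_{2X^*}$ this means

$$
g_n(\chi_{n-1}-2X^*_n\chi_{n-M-1})=g_{n-1}\chi_{n-1}-2\tilde X_n\,g_{n-M-1}\chi_{n-M-1}.
$$

The values $\chi_{n-1}$ and $\chi_{n-M-1}$ are arbitrary. So $g$ is constant and $\tilde X=X^*$.

**B. The estimate (22).** A direct error estimate fails for words of length $\epsilon^{-2}$, so we first shorten them. Let $k$ satisfy (21), and put $k^*=k-(\min_ik_i)\mathbf 1$. Then $Z(k^*)=Z(k)$ and $\sum k_i^*\le MR/\epsilon$.

Choose a word $I(k)$ of content $k^*$ by following $\lfloor\lambda k^*\rfloor$ as $\lambda$ increases from $0$ to $1$, changing one coordinate at a time. Since $K$ is convex, the values of $Z$ along this word are within $(M+1)\epsilon$ of $K$.

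Let $r_j$ be the distance between the state and $\phi(Z)$ after $j$ letters of $I(k)$. On a compact neighbourhood of $\phi(K)$ in $H$, the expansion (20) is uniform and $V$ is Lipschitz. As long as the state is in this neighbourhood, Taylor's formula for $\phi$ gives

$$
r_{j+1}\le(1+C_1\epsilon)r_j+C_1\epsilon^2,\qquad r_0=0.
$$

Hence $r_j\le\epsilon\exp(C_1MR)$. For small $\epsilon$ the state never leaves the neighbourhood, and (22) holds for the word $I(k)$.

Now let both $k$ and $k+e_i$ satisfy (21). Compare the word $I(k)$ followed by $i$ with the word $I(k+e_i)$. Both keep the orbit in $U$, so both define holomorphic maps near the initial point of $\hat U$. These maps agree at generic points, because the $\tilde T_i$ commute and have product $1$. Generic points are dense, so they agree at the initial point too.

By induction on its length, any word whose initial segments satisfy (21) stays in $U$ and ends at the same point as $I(k)$. This proves (22).

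**C. Disjoint cycles in $\Gamma$.** We claim that two disjoint cycles exist if and only if there are integers $\alpha,\gamma\ge0$ with

$$
\alpha+(M+1)\gamma\equiv0\pmod N,\qquad 0<\ell:=\alpha+\gamma\le N/2. \tag{27}
$$

Given two disjoint cycles, let $\alpha$ and $\gamma$ count the short and long arcs of the shorter one. Then (27) holds.

Conversely, assume (27) and put $\kappa(n)=\gamma n\bmod N$. A short arc adds $\gamma$ to $\kappa$, and a long arc subtracts $\alpha$. The sets $\kappa^{-1}[0,\ell)$ and $\kappa^{-1}[\ell,2\ell)$ are disjoint, and they contain $0$ and $-M$ respectively. From any vertex of either set, one of the two arcs stays in that set. So each set contains a cycle.

To decide (27), let $q\in\{1,\dots,N\}$ be the residue of $M+1$.

- If $q=1$, the least positive $\ell$ allowed by the congruence is $N$, so (27) has no solution.
- If $q=2$, the least $\ell$ is $\lceil N/2\rceil$, so (27) has no solution exactly when $N$ is odd.
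- If $q\ge3$ and $N\ne2q-1$, write $N=\gamma q+\alpha$ with $0\le\alpha<q$. The inequality $2\ell\le N$ is equivalent to $\alpha\le\gamma(q-2)$. This can fail only for $\gamma=1$ and $\alpha=q-1$, which is excluded. So (27) has a solution.
- If $N=2q-1$, that is, if $N\mid2M+1$, doubling the congruence gives $N\mid2\alpha+\gamma$. Hence $2\ell\ge N$, and $2\ell>N$ because $N$ is odd. So (27) has no solution.

The cases without a solution are exactly those in (26).

## References

[1] Y. Narita, S. Saito, N. Saitoh and K. Yoshida, *On the behaviour of solutions to discrete time Lotka-Volterra equation*, arXiv:nlin/0005059.

[2] A. P. Veselov, *Growth of the number of images of a point under iterates of a multivalued map*, Math. Notes **49** (1991) 134; *Growth and integrability in the dynamics of mappings*, Commun. Math. Phys. **145** (1992) 181.

[3] S. Tsujimoto, R. Hirota and S. Oishi, *An extension and discretization of Volterra equation*, Tech. Rep. IEICE NLP 92-90 (1993).

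[4] Yu. B. Suris, *Discrete time Bogoyavlensky lattices*, arXiv:solv-int/9512007.

[5] P. H. van der Kamp and G. R. W. Quispel, *The staircase method: integrals for periodic reductions of integrable lattice equations*, arXiv:1005.2071.

[6] C. A. Evripidou, P. H. van der Kamp and C. Zhang, *Dressing the dressing chain*, SIGMA **14** (2018) 059, arXiv:1804.02564.

[7] V. Kuznetsov and P. Vanhaecke, *Bäcklund transformations for finite-dimensional integrable systems: a geometric approach*, J. Geom. Phys. **44** (2002) 1.

[8] V. E. Adler and V. V. Postnikov, *On discrete integrable equations of higher order*, arXiv:1310.0981.

[9] P. Galashin and P. Pylyavskyy, *R-systems*, arXiv:1709.00578.

[10] Ž. Krajnik, E. Ilievski, T. Prosen, B. J. A. Héry and V. Pasquier, *Integrable fishnet circuits and Brownian solitons*, arXiv:2411.08030.

[11] T. Tokihiro, D. Takahashi, J. Matsukidaira and J. Satsuma, *From soliton equations to integrable cellular automata through a limiting procedure*, Phys. Rev. Lett. **76** (1996) 3247.

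[12] F. Baccelli, G. Cohen, G. J. Olsder and J.-P. Quadrat, *Synchronization and Linearity*, Wiley, 1992.

[13] K. Narita, *Soliton solution to extended Volterra equation*, J. Phys. Soc. Jpn. **51** (1982) 1682.
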